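\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\var}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\title{\bf The Maximum Principle for Metrics on Banach Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lempert proved that a curvature decreasing homomorphism out of a $C^2$ hermitian Hilbert bundle has logarithmically plurisubharmonic norm. We extend this to Banach bundles with continuous metrics of curvature bounded below, whose fibers have the analytic Radon--Nikodym property. Neither hypothesis can be omitted, and if metrics are not required to be convex, the principle characterizes the property.
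\end{abstract}

\section{Introduction}

Let $A:E\to E'$ be a curvature decreasing homomorphism of metrized holomorphic Banach bundles. One expects a maximum principle: if $A$ is a contraction over the boundary of a relatively compact domain, then it should be a contraction over the domain. Lempert proved this, in the stronger form that $\log\|A\|$ is plurisubharmonic, when $E$ is a Hilbert bundle with a hermitian metric of class $C^2$ \cite[Theorem 2.4]{L1}. In this paper we will show that the metric need not be hermitian or differentiable. What matters is whether bounded holomorphic functions on the disc, with values in a fiber of $E$, have radial limits almost everywhere. This is the analytic Radon--Nikodym property, ARNP for short.

Our main result, Theorem \ref{main}, allows the target to be a sheaf, and the metric of $E$ to violate the triangle inequality. It will be stated in section 2, after the necessary definitions. For two bundles it gives the following.

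\begin{theorem}\label{intro}
Let $E,E'\to S$ be holomorphic Banach bundles with metrics of Griffiths curvature $K,K'$. Suppose the fibers of $E$ have ARNP, and $K$ is locally bounded below. If a holomorphic homomorphism $A:E\to E'$ satisfies
\[
K'_\xi(Av)\le K_\xi(v),\qquad K'_\xi(Av)<\infty
\]
for all $s\in S$, nonzero $\xi\in T^{1,0}_sS$, and $v\in E_s$ with $Av\ne0$, then $\log\|A\|$ is plurisubharmonic.
\end{theorem}

The fibers can be, for instance, reflexive spaces, $L^1$ spaces, or the space of trace class operators. One would like to have the theorem for arbitrary Banach bundles, but this turns out to be false. It fails for a flat metric whenever the fiber contains $c_0$. It fails for every fiber without ARNP, if nonconvex metrics are admitted. Without the lower bound on $K$ it fails even for smooth Finsler metrics on a Hilbert bundle.

In finite rank the maximum principle for Finsler metrics goes back to Coifman and Semmes \cite{CS}. In infinite rank Berndtsson \cite{B} used the case when one of two hermitian metrics is flat. At the end of \cite{L1} there is an extension to Banach bundles whose metric is $C^2$ off the zero section and admits a suitably uniform family of holomorphic sections. That condition is of a different nature from ours; its example, weighted $L^a$ spaces with $2\le a<\infty$, is covered here for $1\le a<\infty$. Later Lempert \cite{L2} left open whether semipositive curvature is equivalent to seminegative curvature of the dual, whether it passes to quotients of nonreflexive bundles, and whether it suffices in his extrapolation theorem. Our flat example answers all three questions in the negative.

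If the norm of $A$ is attained on each fiber, one can compare $\log\|A\|$ with a function that touches it from below, as in \cite[section 2]{L2}. Our idea is to force a maximum to be attained, by the plurisubharmonic variational principle of Ghoussoub, Lindenstrauss, and Maurey \cite{GLM,GM}.

\section{Gauges on Bundles and Metrics on Sheaves}

Our framework is that of \cite{L1}, slightly enlarged. Throughout, $S$ is a finite dimensional complex manifold and Banach spaces are complex. We write $\bD$ for the unit disc, $\bT$ for its boundary, and $\mu$ for normalized arc length on $\bT$. A holomorphic Banach bundle $E\to S$ is locally of the form $U\times W\to U$, with $W$ a Banach space.

\begin{definition}
A gauge on $E$ is a continuous function $q:E\to[0,\infty)$ such that $q(\lambda v)=|\lambda|q(v)$ for $\lambda\in\bC$, and over sufficiently small trivializing neighborhoods $C^{-1}\|w\|\le q(s,w)\le C\|w\|$ with some constant $C$. A metric is a locally uniformly continuous gauge that satisfies the triangle inequality on each fiber.
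\end{definition}

Dispensing with convexity is customary in complex Finsler geometry, see \cite{K}.

A metric on a sheaf $\cF'\to S$ of $\cO$-modules is a sheaf map $p'$ into the germs of nonnegative continuous functions, such that $p'(\varphi+\psi)\le p'(\varphi)+p'(\psi)$, $p'(f\varphi)=|f|p'(\varphi)$ for $f\in\cO$, and $p'(\varphi)=0$ only if $\varphi=0$. Let $\cF'^s$ be the quotient of the stalk $\cF'_s$ by $\mathfrak m_s\cF'_s$, where $\mathfrak m_s\subset\cO_s$ is the maximal ideal. The value $p'(\varphi)(s)$ depends only on the class $v\in\cF'^s$ of $\varphi$, and will be denoted $p'(v)$. If $\cF$ is the sheaf of holomorphic sections of $E$, then $\cF^s=E_s$.

For a real function $u$, continuous near $0\in\bC$, put
\[
\Lambda u=\limsup_{r\to0}r^{-2}\Big(\int_\bT u(r\zeta)\,d\mu(\zeta)-u(0)\Big).
\]
If $u$ is $C^2$, this is a limit, and equals $u_{z\bar z}(0)$. Given a nonzero $\xi\in T^{1,0}_sS$ and $v\in\cF'^s$ with $p'(v)\neq0$, the Griffiths curvature $K'_\xi(v)\in[-\infty,\infty]$ is defined by
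\begin{equation}\label{K}
-K'_\xi(v)=2\inf\Lambda\big(\log p'(\varphi)\circ f\big).
\end{equation}
The infimum is over germs $\varphi\in v$ and holomorphic germs $f:(\bC,0)\to(S,s)$ with $f'(0)=\xi$. The same formula, with $q\circ\varphi$ in place of $p'(\varphi)$, defines the curvature $K$ of a gauge $q$. We call $K$ locally bounded below if $S$ is covered by coordinate neighborhoods, over each of which $K_\xi(v)\ge-C|\xi|^2$, with $C$ independent of $\xi$ and $v$. Testing \eqref{K} on constant sections we see that this holds if, in local trivializations, the functions $\log q(\cdot,w)$, $w\ne0$, have Levi forms bounded above uniformly in $w$.

As in \cite{L1}, a homomorphism $\alpha:(\cF,q)\to(\cF',p')$ will mean a homomorphism of $\cO$-modules whose norm
\[
\|\alpha\|(s)=\sup\{p'(\alpha^sv)/q(v):0\ne v\in E_s\}
\]
is finite and continuous. Here $\alpha^s:E_s\to\cF'^s$ is the induced linear map. Holomorphic homomorphisms between bundles with metrics are examples.

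\begin{definition}
A Banach space $W$ has ARNP if every bounded holomorphic map $\bD\to W$ has radial limits, in norm, almost everywhere on $\bT$.
\end{definition}

The notion is due to Bukhvalov and Danilevich \cite{BD}. It holds in spaces with the usual Radon--Nikodym property, in particular in reflexive spaces, and in preduals of von Neumann algebras \cite{HP}. A Banach lattice has it if and only if it has no subspace isomorphic to $c_0$ \cite{BD}. We will need the following result of \cite{GLM,GM}.

\begin{theorem}\label{var}
Suppose a Banach space $X$ has ARNP, $\Sigma\subset X$ is nonempty, closed, and bounded, and $G:\Sigma\to\mathbb R$ is bounded and upper semicontinuous. For every $\var>0$ there is a plurisubharmonic function $g$ on $X$ such that $|g|\le\var$ on $\Sigma$, and $G+g$ attains its maximum on $\Sigma$.
\end{theorem}

Our main result is this.

\begin{theorem}\label{main}
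Let $\cF$ be the sheaf of holomorphic sections of a Banach bundle $E\to S$ with a gauge $q$, and let $\cF'\to S$ be a sheaf of $\cO$-modules with a metric $p'$. Denote the curvatures by $K,K'$, and let $\alpha:(\cF,q)\to(\cF',p')$ be a homomorphism. Suppose that

(a) the fibers of $E$ have ARNP;

(b) $K$ is locally bounded below;

(c) $K'_\xi(\alpha^sv)\le K_\xi(v)$ and $K'_\xi(\alpha^sv)<\infty$, whenever $0\ne\xi\in T^{1,0}_sS$, $v\in E_s$, and $p'(\alpha^sv)\ne0$.

\noindent Then $\log\|\alpha\|$ is plurisubharmonic (possibly $\equiv-\infty$).
\end{theorem}

This contains Theorem \ref{intro}. It also contains \cite[Theorem 2.4]{L1}, since Hilbert spaces have ARNP, and the curvature of a $C^2$ hermitian metric is locally bounded. The second inequality in (c) merely prevents the first from reading $\infty\le\infty$, and is needed already for line bundles. Indeed, on $\bC\times\bC$ the metrics $e^{-|\re s|}|w|$ and $e^{-2|\re s|}|w|$ have the same curvature, $\infty$ over the imaginary axis and $0$ elsewhere, while $\log\|\id\|=-|\re s|$.

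\begin{corollary}\label{dual}
If the fibers of $E$ have ARNP, and a metric $q$ on $E$ has curvature $K\ge0$, then the dual metric $q^*$ has curvature $K^*\le0$.
\end{corollary}

\begin{proof}
A local holomorphic section $l$ of $E^*$ is a homomorphism to the trivial line bundle with its standard flat metric. Hence $\log q^*(l)$ is plurisubharmonic, and \eqref{K} gives $K^*\le0$.
\end{proof}

The next two theorems show that (a) and (b) are needed as well. In the first we view $t\in W^*$ as a homomorphism from $S\times W$ to the standard flat line bundle $S\times\bC$.

\begin{theorem}\label{fiber}
Let $W$ be a Banach space.

(i) If $W$ does not have ARNP, there are a gauge on $\bC\times W\to\bC$ of curvature $K\ge0$, a $t\in W^*$, and a $c>0$ such that $\log\|t\|(s)=\max(0,c-|s|^2)$.

(ii) If $W$ has a subspace isomorphic to $c_0$, and $S=\{s\in\bC:\re s>0\}$, there are a metric $q$ on $S\times W\to S$ of curvature $K\equiv0$ and a $t\in W^*$ such that $\log\|t\|(s)=-e^{-\re s}$. The norms $q(s,\cdot)$ depend only on $\re s$, and are uniformly equivalent to the norm of $W$.
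\end{theorem}

In both cases (b) and (c) hold, but $\log\|t\|$ is not subharmonic. Thus {\it the conclusion of Theorem \ref{main} follows from (b) and (c) for all gauges on bundles with fiber $W$ if and only if $W$ has ARNP.} When $W$ is a Banach lattice, the same is true with metrics in place of gauges. For a general $W$ without ARNP we have not been able to make the gauge in (i) convex.

Part (ii) settles the questions from \cite{L2} mentioned in the introduction. Although $K\equiv0$, the dual metric has positive curvature along the section $t$. The quotient metric that $t$ induces on $S\times\bC$ is $\exp(e^{-\re s})|\cdot|$, of negative curvature, so \cite[Lemma 2.3]{L2} fails without reflexivity. Since this quotient metric strictly decreases with $\re s$, the functions $q(s,w)$ cannot all increase with $\re s$. So in \cite[Theorem 3.2]{L2} the hypothesis $K^{**}\ge0$ cannot be replaced by $K\ge0$. For fibers with ARNP it can, by Corollary \ref{dual}, because the proof there only uses $K^*\le0$.

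\begin{theorem}\label{hilb}
On the bundle $\bC\times\ell^2\to\bC$ there are metrics $q,q'$, of class $C^\infty$ off the zero section, whose curvatures are finite and satisfy $K'<K$, while the identity map from $q$ to $q'$ has $\log\|\id\|(s)=-|s|^2/2$.
\end{theorem}

\section{The proof of Theorem \ref{main}}

Suppose that $u=\log\|\alpha\|$, a continuous function into $[-\infty,\infty)$, is not plurisubharmonic. As this is a local matter, we can assume that $S\subset\bC^n$ is open, $E=S\times W$, the gauge is uniformly comparable to the norm of $W$, and the bound in (b) holds over all of $S$. Write $s=(s_1,s')$. After an affine change of coordinates, $u$ violates the sub-mean value inequality on the disc $\{|s_1|\le1,\ s'=0\}\subset S$. With $\xi=\partial/\partial s_1$ there is a constant $C$ such that $K_\xi\ge-2C$ everywhere.

We start with a test function like the one in \cite[Lemma 2.2]{L2}. There is a harmonic polynomial $h(s_1)$ such that $u<h$ on the boundary of our disc, but $u(0)>h(0)$. Choose $\delta>0$ so that $B=\{|s_1|\le1,\ |s'|\le\delta\}\subset S$, and $u<h$ at those points of $B$ where $|s_1|=1$. If $N$ is large and $\kappa>0$ is small,
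\[
\chi(s)=h(s_1)+N|s'|^2+\kappa(1-|s_1|^2)
\]
satisfies $u<\chi$ on $\partial B$ and $u(0)>\chi(0)$.

Viewing $w\in W$ as a constant section, let $q'(s,w)=p'(\alpha w)(s)$. This is continuous in $s$, and in $w$ it is a seminorm, bounded by $\|\alpha\|(s)q(s,w)$. Hence $q'$ is jointly continuous. For any holomorphic section $\varphi$ we have $p'(\alpha\varphi)(s)=q'(s,\varphi(s))$. Put
\[
G(s,w)=\log\frac{q'(s,w)}{q(s,w)}-\chi(s),\qquad w\ne0.
\]
Then $G(s,\lambda w)=G(s,w)$ for $\lambda\ne0$, and $\sup_wG(s,w)=u(s)-\chi(s)$. Finally, let $\sigma(s)=(C+1)|s_1|^2$ and
\[
\Sigma=\{(s,w)\in B\times W:q(s,w)=e^{\sigma(s)}\},
\]
a closed and bounded subset of $X=\bC^n\times W$.

\begin{lemma}\label{disc}
If $x\in\Sigma$ and $G(x)>0$, there is a holomorphic $\Gamma:\bD\to X$ with relatively compact range and $\Gamma(0)=x$, whose radial limits $\Gamma(\zeta)$ exist and lie in $\Sigma$ for almost every $\zeta\in\bT$, and satisfy
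\[
\int_\bT G(\Gamma(\zeta))\,d\mu(\zeta)>G(x).
\]
\end{lemma}

\begin{proof}
Let $x=(s_0,w_0)$. Since $G(x)>0$, the point $s_0$ is interior to $B$, and $q'(x)>0$. By (c)
\[
b=\min\big(C,-K'_\xi(\alpha^{s_0}w_0)/2\big)
\]
is a real number, and $-K_\xi(x)/2\le b$. Fix $0<\var<\min(1,\kappa/3)$. By \eqref{K} there are a holomorphic germ $f$ with $f(0)=s_0$, $f'(0)=\xi$, and a germ $\varphi$ with $\varphi(s_0)=w_0$, such that $\gamma=(f,\varphi\circ f)$ satisfies $\Lambda(\log q\circ\gamma)<b+\var$. Applying \eqref{K} to $\alpha\varphi$ we also find $\Lambda(\log q'\circ\gamma)\ge b$.

For a function $\rho$ defined near $x$ write
\[
M_r\rho=r^{-2}\Big(\int_\bT\rho(\gamma(r\zeta))\,d\mu(\zeta)-\rho(x)\Big).
\]
As $\chi,\sigma$ are smooth, $M_r\chi\to-\kappa$ and $M_r\sigma\to C+1$ when $r\to0$. Thus for all small $r$
\[
M_r\log q<b+\var,\qquad M_r\chi<-\kappa+\var,\qquad M_r\sigma>C+\var,
\]
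while for some arbitrarily small $r$ we have $M_r\log q'>b-\var$. Fix an $r$ for which all four hold, so small that $\gamma$ is holomorphic near $r\overline\bD$ and maps it into $B\times(W\setminus\{0\})$. Then
\begin{equation}\label{means}
M_rG>\kappa-3\var>0,\qquad M_r(\sigma-\log q)>0.
\end{equation}

It remains to push the boundary of this disc into $\Sigma$, without moving its center. Since $\sigma-\log q$ vanishes at $x$, by \eqref{means} the continuous function $k(\zeta)=(\sigma-\log q)(\gamma(r\zeta))$ has positive mean on $\bT$. The outer function
\[
O(z)=\exp\int_\bT\frac{\zeta+z}{\zeta-z}\,k(\zeta)\,d\mu(\zeta)
\]
is bounded, $|O|=e^k$ almost everywhere on $\bT$, and $a=1/O(0)\in(0,1)$. Hence $\lambda(z)=O(z)(z+a)/(1+az)$ has the same boundary modulus, and $\lambda(0)=1$. Let
\[
\Gamma(z)=\big(f(rz),\lambda(z)\varphi(f(rz))\big).
\]
This has relatively compact range, and $\Gamma(0)=x$. For almost every $\zeta\in\bT$ we have $\Gamma(\zeta)\in\Sigma$ and $G(\Gamma(\zeta))=G(\gamma(r\zeta))$, so the lemma follows from \eqref{means}.
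\end{proof}

Now $G^+=\max(G,0)$ is bounded and continuous on $\Sigma$, and its supremum $M$ is positive because $u(0)>\chi(0)$. By (a) $X$ has ARNP. Theorem \ref{var} provides a plurisubharmonic $g$ with $|g|\le M/3$ on $\Sigma$, such that $G^++g$ attains its maximum over $\Sigma$ at some $x$. Then $G^+(x)\ge M/3>0$, and Lemma \ref{disc} gives a disc $\Gamma$ centered at $x$. The subharmonic function $g\circ\Gamma$ is bounded above, so by Fatou's lemma and upper semicontinuity $g(x)\le\int_\bT g\circ\Gamma\,d\mu$. Therefore
\[
\int_\bT(G^++g)\circ\Gamma\,d\mu>(G^++g)(x).
\]
As $\Gamma(\zeta)\in\Sigma$ almost everywhere, this contradicts the choice of $x$, and the theorem is proved.

\section{The proof of Theorem \ref{fiber}}

(i) Write $W=Y\oplus\bC$, and let $t$ be the last coordinate. The hyperplane $Y$ does not have ARNP either, so there is a bounded holomorphic $F:\bD\to Y$ that fails to have radial limits on a set that is not null. We first construct a superharmonic function that keeps $F(z)$ from approaching any point of $Y$ at low cost as $|z|\to1$.

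Let $y_1,y_2,\dots$ be dense in $F(\bD)$. The functions $u_i=\|F-y_i\|$ are bounded, continuous, and subharmonic. By Littlewood's theorem \cite{Li} they have radial limits $u_i^*$ almost everywhere. Let $\omega=\inf_iu_i^*$. At a point $\zeta$ where all these limits exist and $\omega(\zeta)=0$, the values $F(r\zeta)$ satisfy the Cauchy criterion as $r\to1$. Hence $\delta=\operatorname{ess\,sup}\omega>0$. Denoting Poisson integrals by $P$, we have $P\omega\le\delta$, and we can fix $z_0\in\bD$ with $P\omega(z_0)>3\delta/4$.

The functions $g_i=Pu_i^*-u_i$ are nonnegative, bounded, and superharmonic, with radial limits $0$ almost everywhere. Let $\tilde g_i$ be obtained from $g_i$ by harmonic replacement in a disc $|z|<r_i<1$. By dominated convergence we can choose the $r_i$ so that $\sum\tilde g_i(z_0)<\delta/4$. Put
\[
\tau(z)=\delta-P\omega(z)+\sum_i\tilde g_i(z)+\frac\delta4(1-|z|^2).
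\]
Then $\tau:\bD\to(0,\infty]$ is lower semicontinuous, $\tau(z_0)<\delta$, and $\tau+\delta|z|^2/4$ is superharmonic. Moreover,
\begin{equation}\label{escape}
\tau(z)+u_i(z)\ge\delta-P\omega(z)+Pu_i^*(z)\ge\delta\qquad\text{if }|z|\ge r_i.
\end{equation}
Define a nonnegative Lipschitz function on $Y$ by
\begin{equation}\label{psi}
\psi(y)=\inf_{z\in\bD}\big(\tau(z)+2\|y-F(z)\|\big).
\end{equation}
Since $\psi(F(z_0))<\delta$, the number $c=\delta-\inf\psi$ is positive.

We claim that the infimum in \eqref{psi} is attained when $\psi(y)<\delta$. Otherwise, by lower semicontinuity, there is a minimizing sequence $z_n$ with $|z_n|\to1$, and we can assume $\|y-F(z_n)\|\to a$. Given $\var>0$, some $y_i$ satisfies $\|y-y_i\|<a+\var$. Then $\limsup_nu_i(z_n)\le2a+\var$, while $\tau(z_n)\to\psi(y)-2a$. So \eqref{escape} gives $\delta\le\psi(y)+\var$, which is false for small $\var$.

Let $R=\delta+\sup\|F\|$. The function
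\[
\theta(s,y)=\min\big(0,\psi(y)-\delta+|s|^2\big)\in[-\delta,0]
\]
vanishes when $\|y\|\ge R-\delta/2$. Therefore
\[
q(s,y,t)=\max(|t|,\|y\|/R)\,e^{\theta(s,y/t)},
\]
where the exponent is read as $0$ if $t=0$, is a gauge. We have
\[
\log\|t\|(s)=-\inf_y\theta(s,y)=\max(0,c-|s|^2).
\]

To check $K\ge0$, consider a nonzero vector $(y,t)$ over $s_0$. If the exponent vanishes there, then along the constant section $q$ has a maximum at $s_0$, whence $K\ge0$. If not, we can assume $t=1$. Then $\|y\|<R$ and $\psi(y)<\delta$, so the infimum in \eqref{psi} is attained at some $z_1$. With $\nu>0$ let $z(s)=z_1+\nu(s-s_0)$ and $\varphi(s)=(y+F(z(s))-F(z_1),1)$. Near $s_0$
\[
\log q(s,\varphi(s))\le\tau(z(s))+2\|y-F(z_1)\|-\delta+|s|^2,
\]
with equality at $s_0$. Taking circular means we obtain $-K_\xi(y,1)/2\le(1-\delta\nu^2/4)|\xi|^2$, which is negative for large $\nu$. This proves (i).

\medskip
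(ii) Write $x=\re s$ and $u(x)=e^{-x}$. Let $J$ be the set of pairs $j=(n,k)$ of integers, $1\le k\le n^2$. For such $j$ put $\var_j=1/n$, and let $h_j(x)$ be the affine function tangent to $u$ at $k/n$. Thus $\var_j\to0$, $h_j\le u$, and $|h_j'|\le1$. Since $u''\le1$ on $[0,\infty)$, for each $x>0$
\begin{equation}\label{tangent}
h_j(x)\ge u(x)-\var_j^2/2\qquad\text{for infinitely many }j.
\end{equation}

Let $Z\subset W$ be isomorphic to $c_0$, and label the vectors of its standard basis as $e_*$ and $e_{jm}$, $j\in J$, $m=0,1,\dots$. Extend the coordinate functionals to $t,v_{jm}\in W^*$, keeping their norms bounded. If $d(w)$ is a sufficiently large constant multiple of $\dist(w,Z)$, then
\begin{equation}\label{tail}
\limsup_{(j,m)}|v_{jm}(w)|\le d(w)/30,\qquad w\in W.
\end{equation}
Here and below, $\limsup$ is taken along complements of finite sets. Define
\begin{gather*}
\lambda_j=\sum_m2^{-m}v_{jm},\qquad l_j=t+\var_j(t-\lambda_j),\\
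q(s,w)=\max\Big\{d(w),\ \sup_{j,m}|v_{jm}(w)|,\ \sup_je^{h_j(x)}|l_j(w)|\Big\}.
\end{gather*}
As $l_j(w)\to t(w)$, by \eqref{tangent}
\begin{equation}\label{limsup}
\limsup_je^{h_j(x)}|l_j(w)|=e^{u(x)}|t(w)|.
\end{equation}
In particular, $q(s,\cdot)$ dominates $\max(d,|t|,\sup|v_{jm}|)$, an equivalent norm on $W$. Clearly $q(s,w)\le\text{const}\,\|w\|$ and $q(s,w)\le e^{|s-s_0|}q(s_0,w)$. So $q$ is a metric, and the norms $q(s,\cdot)$ are uniformly equivalent to the norm of $W$.

The main point is the strict inequality
\begin{equation}\label{strict}
q(s,w)>e^{u(x)}|t(w)|,\qquad w\ne0.
\end{equation}
This is obvious if $t(w)=0$ or $d(w)\ge3|t(w)|$. Otherwise \eqref{tail} shows that, with finitely many exceptions, $|v_{jm}(w)|\le|t(w)|/10$. Hence for all but finitely many $j$ we have $|\lambda_j(w)|\le|t(w)|/5$, and $|l_j(w)|\ge(1+4\var_j/5)|t(w)|$. Now \eqref{strict} follows from \eqref{tangent}.

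On the other hand, $w_n=e_*+\sum_{\var_j\ge1/n}e_{j0}\in Z$ satisfies $t(w_n)=1$ and $|l_j(w_n)|\le1+1/n$ for all $j$, so that $q(s,w_n)\le(1+1/n)e^{u(x)}$. Therefore $\log\|t\|=-u$.

Since $\log q$ is a supremum of plurisubharmonic functions, $K\le0$. To prove $K\ge0$, fix $s_0$ and $w_0\ne0$, and let $Q=q(s_0,w_0)$. By \eqref{limsup} and \eqref{strict} there is a $\vartheta<1$ such that
\[
J_0=\{j:e^{h_j(\re s_0)}|l_j(w_0)|>\vartheta Q\}
\]
is finite. For $j\in J_0$ use \eqref{tail} to choose $m_j$ with $|v_{jm_j}(w_0)|<Q/2$. Extend $h_j$ to a complex affine function of $s$, and put
\[
\varphi(s)=w_0+\sum_{j\in J_0}2^{m_j}\var_j^{-1}l_j(w_0)\big(1-e^{h_j(s_0)-h_j(s)}\big)e_{jm_j}.
\]
For $j\in J_0$ the function $e^{h_j(s)}l_j(\varphi(s))$ is constant. So are $d(\varphi)$, the $l_j(\varphi)$ with $j\notin J_0$, and all $v_{jm}(\varphi)$ except the finitely many $v_{jm_j}(\varphi)$, which stay below $Q$ in modulus near $s_0$. Since $|h_j'|\le1$, the terms $e^{h_j(x)}|l_j(\varphi(s))|$ with $j\notin J_0$ also stay below $Q$, uniformly in $j$. Thus $q(s,\varphi(s))\le Q$ near $s_0$, with equality at $s_0$. Hence $K\ge0$, and (ii) is proved.

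\section{The proof of Theorem \ref{hilb}}

The metrics will be perturbations of the Hilbert norm that oscillate rapidly in $s$. The oscillation in their curvature will be cancelled by a corrector, a standard device in homogenization \cite{BLP}.

Write $H=\ell^2$ as an orthogonal sum $\bigoplus_{i\ge1}H_i$, and let $L_i$ be an isometry of $H$ onto $H_i$. With $|\cdot|$ denoting the norm, $\sum_i|L_i^*w|^2=|w|^2$. Let $D$ act on $H_i$ as multiplication by $\theta2^{-i}$, where $\theta\in(0,1)$ is a small absolute constant, and put
\[
\psi(w)=\langle Dw,w\rangle/|w|^2.
\]
Then $0<\psi<1$ and $\inf\psi=0$. The sets $Z_k=\{2^{-k-1}<\psi\le2^{-k}\}$, $k\ge0$, partition $H\setminus\{0\}$.

Our auxiliary functions will be real, smooth, and invariant under $w\mapsto\lambda w$. All formulas for their derivatives, and all estimates, refer to $|w|=1$. For such a function $\beta$ define $\nabla\beta\perp w$ by $\partial_z\beta(w+zv)|_{z=0}=\langle v,\nabla\beta\rangle$. For example, $\nabla\psi=(D-\psi)w$. On vectors $v\perp w$ the Levi forms of $\log|w|^2$ and of $\psi$ are $|v|^2$ and $\langle(D-\psi)v,v\rangle$.

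\begin{lemma}\label{beta}
There are invariant functions $\beta_1,\beta_2,\dots$, each with bounded derivatives of every order on the unit sphere, such that the support of each meets finitely many $Z_k$, each $Z_k$ meets finitely many supports, and the functions
\[
a_{jl}=\re\langle(D-\psi)\nabla\beta_j,\nabla\beta_l\rangle
\]
satisfy $\sum_ja_{jj}\le-4$.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\mathbb R\to[0,1]$, supported in $(1/4,2)$ and equal to $1$ on $[1/2,1]$. Then $\chi_k=\chi(2^k\psi)$ equals $1$ on $Z_k$, and its support meets $Z_m$ only if $|m-k|\le1$. Let $\gamma_i=2\re\langle L_iw,w\rangle/|w|^2$, so that
\[
|\gamma_i|\le2|L_i^*w|,\qquad\nabla\gamma_i=L_iw+L_i^*w-\gamma_iw.
\]
The $\beta_j$ will be an enumeration of the products $\chi_k\gamma_i$, with $k\ge0$ and $1\le i\le N_k$. If $\beta_j=\chi_k\gamma_i$, then $\nabla\beta_j=\chi_kL_iw+y$, where $|y|\le C_k|L_i^*w|$ and $C_k$ depends only on $k$. Hence
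\[
a_{jj}=|D^{1/2}\nabla\beta_j|^2-\psi|\nabla\beta_j|^2\le2^{1-i}+3C_k^2|L_i^*w|^2-\psi\chi_k^2/2.
\]
Summing, we find that on $Z_k$
\[
\sum_ja_{jj}\le\sum_{|m-k|\le1}(2+3C_m^2)-2^{-k-2}N_k,
\]
which is $\le-4$ if $N_k$ is large enough.
\end{proof}

We extend $a_{jl}$ invariantly from the unit sphere. Let $x=\re s$, and let $n_j$ be positive integers with $n_{j+1}\ge2n_j$. Let $c_{jl}(x)$ be the trigonometric polynomial of mean zero that solves
\[
c_{jl}''/4=\delta_{jl}/2-\cos(n_jx)\cos(n_lx),
\]
where $\delta_{jl}$ is the Kronecker symbol. Its frequencies are at least $\max(n_j,n_l)/2$, so $c_{jl}$ and $c'_{jl}$ are $O(1/\max(n_j,n_l))$. Define locally finite sums
\[
b=\sum_j\frac2{n_j}\sin(n_jx)\beta_j,\qquad c=\sum_{j,l}c_{jl}(x)a_{jl},\qquad V=\sum_j\cos(n_jx)\nabla\beta_j.
\]
On $Z_k$ we have $|V|\le A_k$, with $A_k\ge1$ independent of the $n_j$. Fix a small absolute constant $\eta\in(0,1)$, and put $\eta_k=2^{-k-2}\eta A_k^{-2}$. By Lemma \ref{beta} we can choose the $n_j$ so large that on each $Z_k$ the functions $b,c,\partial c/\partial s$, and their $w$-derivatives of order $\le2$, are bounded by $\eta_k$. Let
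\[
\Phi'=\log|w|^2+b,\qquad\Phi=\Phi'+|s|^2+\psi+c,\qquad q'=e^{\Phi'/2},\qquad q=e^{\Phi/2}.
\]

If $\theta,\eta$ are small, the real Hessians in $w$ of $q'^2$ and $e^{-|s|^2}q^2$ are close to that of $|w|^2$. So $q,q'$ are norms on each fiber. On each $Z_k$ the functions $b,c$ are uniformly Lipschitz in $s$, and bounded by $\eta_k\to0$. They are therefore equicontinuous in $s$, and $q,q'$ are metrics, smooth off the zero section. Since $|c|\le\psi/2$, we have $\inf_w(\psi+c)=0$, that is, $\log\|\id\|=-|s|^2/2$.

It remains to compare curvatures, and it suffices to take $\xi=\partial/\partial s$. For a smooth function $\Psi(s,w)$ let $\mathcal L\Psi(v)=\partial_z\partial_{\bar z}\Psi(s+z,w+zv)|_{z=0}$. Multiplying a section by a nonvanishing holomorphic function does not affect \eqref{K}. Hence
\[
-K'_\xi(w)=\inf_{v\perp w}\mathcal L\Phi'(v),\qquad-K_\xi(w)=\inf_{v\perp w}\mathcal L\Phi(v).
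\]
Both are finite, as the quadratic parts are close to $|v|^2$. For $w\in Z_k$
\[
\mathcal L\Phi'(v)=b_{s\bar s}+2\re\langle v,V\rangle+\langle(I+T)v,v\rangle,
\]
with $T$ a self adjoint operator on $w^\perp$ of norm $O(\eta_k)$; here and below the implied constants are absolute. The minimum is attained at $v_*=-(I+T)^{-1}V=-V+O(\eta_kA_k)$. By the definition of $c_{jl}$,
\begin{align*}
\mathcal L(\Phi-\Phi')(v_*)&=1+\langle(D-\psi)V,V\rangle+c_{s\bar s}+O(\eta_kA_k^2)\\
&=1+\frac12\sum_ja_{jj}+O(\eta)\le-1+O(\eta).
\end{align*}
This is negative if $\eta$ is small. Consequently
\[
-K_\xi(w)\le\mathcal L\Phi(v_*)<\mathcal L\Phi'(v_*)=-K'_\xi(w),
\]
and the theorem is proved.

\end{document}
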